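\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hE}{\hat{\mathbf{E}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lip}{\mathfrak{L}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Text}{T_{\mathrm{extinct}}}
\DeclareMathOperator{\supp}{supp}
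\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[Extinction time asymptotics for SPME with transport noise]
{Sharp extinction time asymptotics for the stochastic porous medium equation
with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tail of the extinction time for the Cauchy--Dirichlet problem of the
stochastic porous medium equation with Stratonovich transport noise of strength $\nu$.
For every dimension $d$, every $m>1$, every bounded $C^2$ domain and every non-trivial
non-negative initial datum in $L^2$, the probability of surviving until time $t$ is
asymptotic to a positive constant times
$\smash{t^{d+\frac{3}{m-1}}e^{-\nu^2\lambda_1t/2}}$, where $\lambda_1$ is the principal
Dirichlet eigenvalue. The power of $t$ reflects that a surviving solution has width
$t^{-1}$ and height $\smash{t^{-\frac{3}{m-1}}}$. The proof combines a pathwise cutting
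scheme, moment bounds for the mass, and a scaling limit in which the porous medium flow
is cut by a Poisson process of half-spaces.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the lifetime of non-negative solutions to the stochastic porous
medium equation (SPME) with Stratonovich transport noise
\begin{align}
\label{eq:SPME}
\mathrm{d}u=\Delta u^m\dd t+\nu\nabla u\circ\mathrm{d}B_t\quad\text{in }D\times(0,\infty).
\end{align}
Here $D\subset\R^d$ is bounded and open, $m>1$, $\nu>0$, and $B$ is a standard Brownian
motion in $\R^d$. In It\^o form the noise term reads
$\frac12\nu^2\Delta u\dd t+\nu\nabla u\cdot\mathrm{d}B_t$. We impose
\begin{align}
\label{eq:IBC}
u(\cdot,0)=u_0\geq0\quad\text{in }D,\qquad u=0\quad\text{on }\partial D\times(0,\infty).
\end{align}

Without noise, non-trivial solutions decay like $t^{-1/(m-1)}$ and never vanish.
Hensel~\cite{Hensel} discovered that transport noise changes this. For $d=1$ and smooth,
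compactly supported data he proved that the extinction time $\Text$ is almost surely
finite. His argument compares the solution with a Barenblatt profile. It bounds
$\Prob(\Text>t)$ by the probability that Brownian motion stays inside a barrier growing
like $t^{1/(m+1)}$, which decays like a stretched exponential. We know of no later
result on extinction for \eqref{eq:SPME} with $m>1$. Other extinction results for
stochastic porous media equations concern fast or singular diffusion, where the drift
itself causes extinction; see Barbu, Da Prato and R\"ockner~\cite{BDR} and
Gess~\cite{Gess} for multiplicative noise, and Turra~\cite{Turra} for gradient noise.

Our main result, Theorem~\ref{thm:main}, gives the exact asymptotics
\begin{align*}
\Prob(\Text>t)\sim\mathrm{const}\cdot t^{\,d+\frac{3}{m-1}}\,e^{-\frac12\nu^2\lambda_1t}
\quad\text{as }t\to\infty
\end{align*}
in all dimensions and on all bounded $C^2$ domains, convex or not. It also describes
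the solution conditioned on survival. The exponential rate is that of Brownian motion
killed on $\partial D$, while the nonlinearity enters through the power of $t$. For
comparison, under pure transport in $d=1$ a positive datum survives as long as the range
of $\nu B$ is shorter than $D$, and Feller's formula~\cite{Feller} gives the power
$t^1$. This is the limit of our exponent as $m\to\infty$.

The proof has three ingredients. As in~\cite{Hensel}, we first pass to the frame moving
with the noise, where \eqref{eq:SPME} becomes the deterministic equation in a randomly
moving domain. In place of Wong--Zakai approximations and viscosity solutions we use a
monotone scheme, which runs the flow on $\R^d$ and repeatedly deletes whatever lies
outside the domain. For solution theories covering nonlinear gradient noise with
Dirichlet conditions, see Clini~\cite{Clini} and Du, Liu and Wang~\cite{DLW}.

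Second, we find the size of a surviving solution. Moments of the mass are controlled by
the fact that two nearby points are less likely to survive together than one point
alone. The support is controlled by the local energy method~\cite{ADS}, which has been
developed for stochastic porous medium equations by Fischer and Gr\"un~\cite{FG} and by
Gr\"un, Sauerbrey and Utley~\cite{GSU}. In our setting it can be applied path by path.

Third, we show that on the scale of a surviving solution the boundary acts as a Poisson
process of half-spaces. A static counterpart, for the translations of a set which
contain an i.i.d.\ sample, is due to Marynych and Molchanov~\cite{MM}; see also
Vison\`a~\cite{Visona}. To show that the limit forgets its initial state we adapt the
lower bound technique for equicontinuous Markov semigroups~\cite{LS,KPS}.

\subsection*{Notation}
We work on a filtered probability space $(\Omega,\F,(\F_t),\Prob)$ satisfying the usual
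conditions, and $B$ is an $(\F_t)$-Brownian motion. We write $\chi_E$ for the indicator
of a set $E$, $|E|$ for its Lebesgue measure and $E^{(r)}$ for its open
$r$-neighborhood. Open balls are denoted by $\Ball_r(x)$, and $\Ball_r:=\Ball_r(0)$. The
signed distance to $\partial D$, negative in $D$, is $\sd$, and $D_r:=\{\sd<r\}$ for
$r\in\R$. For connected $D$, let $\lambda_1$ be the principal Dirichlet eigenvalue of
$-\Delta$ and $\phi>0$ the eigenfunction with $\|\phi\|_{L^2}=1$. Functions on $D$ are
extended by zero, and supports are essential supports.

Let $\X$ be the set of bounded, compactly supported functions $w\colon\R^d\to[0,\infty)$,
and let $\X_R:=\{w\in\X\colon w\leq R,\ \supp w\subset\overline{\Ball}_R\}$. The mass of
$w$ is $M(w):=\int w\dd x$. Constants $c,C>0$ depend only on $(D,m,\nu)$ and on the
indicated parameters. In particular they do not depend on $u_0$.

\section{Main result}
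We use the variational notion of solution in $H^{-1}=(H^1_0(D))^*$.

\begin{definition}
\label{def:weak}
Let $0\leq u_0\in L^2(D)$. A \emph{weak solution} of \eqref{eq:SPME}--\eqref{eq:IBC} is a
non-negative, adapted process $u$ with continuous paths in $H^{-1}$ which lies in
$L^{m+1}(\Omega\times(0,T)\times D)$ for all $T<\infty$ and has the following property.
For every $\zeta\in H^1_0(D)$ with $\Delta\zeta\in L^{m+1}(D)$, almost surely for all
$t\geq0$,
\begin{align}
\label{eq:weak}
\int_Du(t)\zeta=\int_Du_0\zeta+\int_0^t\!\int_D\Big(u^m+\frac{\nu^2}{2}u\Big)\Delta\zeta\dd s
-\nu\int_0^t\!\int_Du\nabla\zeta\cdot\mathrm{d}B_s.
\end{align}
Its \emph{extinction time} is $\Text:=\inf\{t\geq0\colon u(t)=0\}$.
\end{definition}

\begin{remark}
This is the solution constructed by Dareiotis and Gess~\cite[Section~3]{DG}, to
which~\cite{Hensel} also refers. The Dirichlet condition is encoded in the class of test
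functions. It\^o's formula for the $H^{-1}$ norm~\cite[Theorem~4.2.5]{LR} and the
inequality $\sum_i\|\partial_if\|_{H^{-1}}^2\leq\|f\|_{L^2}^2$ give
\begin{align}
\label{eq:stability}
\E\|u(t)-\tilde u(t)\|_{H^{-1}}^2\leq\|u_0-\tilde u_0\|_{H^{-1}}^2
\end{align}
for any two weak solutions. In particular, weak solutions are unique.
\end{remark}

\begin{theorem}
\label{thm:main}
Let $d\geq1$, $m>1$ and $\nu>0$, and let $D\subset\R^d$ be a bounded connected open set
with $C^2$ boundary. Put $\gamma:=d+\frac{3}{m-1}$. There are constants
$c_*,C\in(0,\infty)$, depending only on $(D,m,\nu)$, such that the following holds for
every $0\leq u_0\in L^2(D)$ with $u_0\neq0$. The function
\begin{align*}
Z(t):=e^{\frac12\nu^2\lambda_1t}\,\E\int_Du(x,t)\phi(x)\dd x
\end{align*}
decreases to a limit $Z_\infty>0$, and
\begin{align}
\label{eq:main}
\lim_{t\to\infty}\;t^{-\gamma}e^{\frac12\nu^2\lambda_1t}\,\Prob(\Text>t)=c_*Z_\infty.
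\end{align}
Moreover:
\begin{itemize}[leftmargin=0.7cm]
\item[i)] $\Prob(\Text>t)\leq Ct^\gamma e^{-\frac12\nu^2\lambda_1t}$ for all $t\geq1$.
\item[ii)] Conditionally on $\{\Text>t\}$, the rescaled mass $t^\gamma\int_Du(t)$ and the
barycenter of $u(t)$ converge jointly in law as $t\to\infty$. The two limits are
independent, and their laws do not depend on $u_0$. The first takes values in
$(0,\infty)$ and the second has density $\phi/\int\phi$. The conditional laws of
$t\diam\supp u(t)$ are tight as $t\to\infty$.
\end{itemize}
\end{theorem}

The constant $c_*$ is obtained as a limit, and we have no closed formula for it. The
regularity of $\partial D$ is used in the proof of \eqref{eq:main}, but it is not needed
for extinction itself.

\begin{corollary}
\label{cor:general}
Let $D\subset\R^d$ be any bounded open set. Then $\Prob(\Text>t)\leq Ce^{-ct}$ for all
$t\geq0$ and all $0\leq u_0\in L^2(D)$.
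\end{corollary}

\section{Outline of the strategy}
\label{sec:strategy}
Replacing $u$ by $\nu^{-2/(m-1)}u(x,t/\nu^2)$ and $B$ by $\nu B_{t/\nu^2}$, we assume from
now on that $\nu=1$. We abbreviate
\begin{align*}
\lambda:=\frac{\lambda_1}{2},\qquad\beta:=\frac{3}{m-1},\qquad\alpha:=\frac{d}{d(m-1)+2},
\end{align*}
and note that $\gamma=d+\beta$ and $\alpha+\frac{2\alpha}{d}\gamma=\beta$.

Here is the heuristic behind \eqref{eq:main}. The function $v(x,t):=u(x{-}B_t,t)$ solves
$\partial_tv=\Delta v^m$ in the moving domain $B_t+D$. A Brownian path which is confined
to $D$ until time $t$ comes within distance about $1/t$ of the boundary. This trims a
surviving solution to width $1/t$. A profile of height $H$ spreads by
$(H^{m-1}t)^{1/2}$ in time $t$, so this width corresponds to height $t^{-\beta}$ and mass
$t^{-\gamma}$. At such heights the nonlinear flux through $\partial D$ is negligible, and
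the expected mass is of order $e^{-\lambda t}$. The survival probability should be the
ratio of these two masses.

We begin with a pathwise description of $v$. Let $S_t$ be the porous medium semigroup on
non-negative functions in $L^1(\R^d)$. Let $O_t=x(t)+O$, where $O$ is bounded and open
and $x(\cdot)$ is continuous. For a finite set $P\subset[s,t]$, define $\Phi^P_{s,t}g$ by
evolving $g$ with $S$ from time $s$ to time $t$ and multiplying by $\chi_{O_\sigma}$ at
each time $\sigma\in P$. We call such a multiplication a \emph{cut}. Additional cuts
lower the result, so the net $(\Phi^P_{s,t}g)_P$ decreases to a limit $\Phi_{s,t}g$ in
$L^1$. We refer to $\Phi$ as the \emph{cut flow}.

\begin{lemma}
\label{lem:hole}
Let $g\in\X$, and let $w(t)=S_tg$ or $w(t)=\Phi_{0,t}g$. If $s<t$, $w(s)$ vanishes on
$\Ball_r(x)$, and $w(t)$ does not vanish identically on $\Ball_{r/2}(x)$, then
\begin{align}
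\label{eq:hole}
\int_s^t\!\int_{\Ball_r(x)}w^{2m}\geq c\,r^{d+\frac{4m}{m-1}}(t-s)^{-\frac{m+1}{m-1}}.
\end{align}
Consequently, if $w(s)\leq H$ and $w(s)$ vanishes outside a set $E$, then
\begin{align}
\label{eq:speed}
\supp w(t)\subset E^{(\ell)},\qquad\ell:=C_0\big(H^{m-1}(t-s)\big)^{\frac12}.
\end{align}
The constants $c$ and $C_0$ depend only on $(d,m)$.
\end{lemma}

\begin{proposition}[Pathwise representation]
\label{prop:pathwise}
Let $D$ be a bounded open set with $C^2$ boundary, and let $v(t):=\Phi_{0,t}u_0$ for
$O_t=B_t+D$. Then $v\in C([0,\infty);L^1)$, and $u(x,t):=v(x{+}B_t,t)$ is the weak
solution of \eqref{eq:SPME}--\eqref{eq:IBC}. The mass $M_t:=M(v(t))$ is non-increasing,
and for $0\leq s<t$
\begin{align}
\label{eq:sup}
\|v(t)\|_{L^\infty}\leq C(t-s)^{-\alpha}M_s^{2\alpha/d},\qquad
\|v(t)\|_{L^\infty}+M_t\leq Ct^{-\frac{1}{m-1}}.
\end{align}
\end{proposition}

In particular $\{\Text>t\}=\{M_t>0\}$. The flow property of $\Phi$ shows that
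$u(s+\cdot)$ is the solution with datum $u(s)$ driven by $B_{s+\cdot}-B_s$; we call this
the Markov property. From now on $D$ is as in Theorem~\ref{thm:main}. Set
\begin{align*}
\Sigma_t:=\supp v(t),\qquad K^r_{s,t}:=\bigcap_{\sigma\in[s,t]}(B_\sigma+D_r).
\end{align*}
Since $v(\sigma)$ vanishes outside $B_\sigma+D$, Lemma~\ref{lem:hole} yields, with $\ell$
as in \eqref{eq:speed},
\begin{align}
\label{eq:confine}
v(s)\leq H\quad\Longrightarrow\quad\Sigma_t\subset\Sigma_s^{(\ell)}\cap K^\ell_{s,t}.
\end{align}
The following estimate is the source of the length scale $1/t$.

\begin{lemma}
\label{lem:twopoint}
For all $x,y\in\R^d$, $r\geq0$ and $0\leq s\leq t$,
\begin{align}
\label{eq:twopoint}
\Prob\big(x,y\in K^r_{s,t}\,\big|\,\F_s\big)\leq C\exp\big(({-}\lambda+Cr-c|x-y|)(t-s)\big).
\end{align}
\end{lemma}

On $\{\Text>t\}$ let $X_t$ be the barycenter of $u(t)$, and define the rescaled profile
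and its mass by
\begin{align*}
W_t(x):=t^\beta u(X_t+x/t,t),\qquad A_t:=M(W_t)=t^\gamma M_t.
\end{align*}
After extinction we put $W_t=0$ and $X_t=0$. For a random variable $\xi$ we write
\begin{align*}
\hE_t[\xi]:=t^{-\gamma}e^{\lambda t}\,\E[\xi\chi_{\{\Text>t\}}].
\end{align*}
Thus \eqref{eq:main} is a statement about $\hE_t[1]$, and
$\hE_t[\xi A_t]=e^{\lambda t}\E[\xi M_t]$. The next two results justify the heuristic up
to constants.

\begin{proposition}[Moment bounds]
\label{prop:moments}
For $0\leq s\leq t$ we have
\begin{align}
\label{eq:mean}
\E[M_t\,|\,\F_s]\leq Ce^{-\lambda(t-s)}M_s.
\end{align}
For $p\geq1$ and $t\geq1$, with $z_0:=\min\{Z(0),1\}$,
\begin{align}
\label{eq:moments}
\hE_t[A_t^p]\leq C_pz_0,\qquad
\E\int v(t)^p\dd x\leq C_pz_0\,t^{-\beta(p-1)}e^{-\lambda t}.
\end{align}
Moreover, $Z$ is non-increasing, and $Z_\infty>0$ if $u_0\neq0$.
\end{proposition}

\begin{proposition}[Size of the support]
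\label{prop:support}
For $t\geq1$ we have
\begin{align}
\label{eq:support}
\E\big|\Sigma_t^{(1/t)}\big|\leq Ct^\beta e^{-\lambda t},\qquad\hE_t[1]\leq C.
\end{align}
The events $G_{t,R}:=\{W_t\in\X_R,\ A_t\geq1/R\}$ satisfy
\begin{align}
\label{eq:tight}
\lim_{R\to\infty}\sup_{t\geq4}\hE_t\big[A_t\chi_{G_{t,R}^c}\big]=0.
\end{align}
\end{proposition}

To obtain a limit we zoom in on the scale $1/t$. Let $\mu$ be the image of the measure
$\frac12|\nabla\phi|^2\dd\mathcal H^{d-1}$ on $\partial D$ under the outer unit normal, and
let $|\mu|$ be its total mass. Given $w\in\X$ and $\tau>0$, choose $\rho$ such that
$\supp S_sw\subset\Ball_\rho$ for $s\leq\tau$. Take a Poisson process on
$(0,\tau)\times\mathbb S^{d-1}\times(-\rho,\infty)$ with intensity
$\mathrm{d}s\,\mu(\mathrm{d}\n)\dd r$. Let $w(\cdot)$ start from $w$, evolve by $S$, and be
multiplied by $\chi_{\{x\cdot\n<r\}}$ at time $s$ for each atom $(s,\n,r)$. Only the
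finitely many atoms with $r<\rho$ matter. For $F\colon\X\to\R$ with $F(0)=0$ set
\begin{align}
\label{eq:defP}
\mathcal P_\tau F(w):=e^{|\mu|\rho\tau}\,\E F(w(\tau)).
\end{align}
We use the class $\Lip$ of translation invariant functionals $F\colon\X\to\R$ with
$F(0)=0$ and $|F(w)-F(\tilde w)|\leq\|w-\tilde w\|_{L^1}$. Note that $|F|\leq M$ for
$F\in\Lip$. Throughout, $\psi\geq0$ denotes a bounded Lipschitz function on $\R^d$, and
$\langle\phi,\psi\rangle:=\int\phi\psi\dd x$.

\begin{proposition}[Scaling limit]
\label{prop:scaling}
Fix $R\geq1$, $\tau>0$, $a\geq0$, $F\in\Lip$ and $\psi$. For $N\geq1$, $y\in\R^d$ and
$w\in\X_R$, let $w^N(\cdot)$ be the cut flow started from $w$ for the sets
\begin{align*}
O_s=\{x\colon y+x/N-B_{Ns}\in D_{a/N}\}.
\end{align*}
Then, uniformly in $y$ and $w$,
\begin{align*}
\lim_{N\to\infty}e^{\lambda N\tau}\,\E\big[F(w^N(\tau))\psi(y-B_{N\tau})\big]
=e^{a|\mu|\tau}\langle\phi,\psi\rangle\,\phi(y)\,\mathcal P_\tau F(w).
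\end{align*}
\end{proposition}

\begin{proposition}[Loss of memory]
\label{prop:memory}
For each $F\in\Lip$ there is a number $\pi(F)$, independent of $u_0$ and $\psi$, such that
\begin{align*}
\lim_{t\to\infty}\hE_t\big[F(W_t)\psi(X_t)\big]=Z_\infty\,\pi(F)\,\langle\phi,\psi\rangle.
\end{align*}
\end{proposition}

The indicator of survival is not continuous, so Theorem~\ref{thm:main} needs one more
argument. We show that if the solution survives, then up to a negligible event it
retains a mass of order $t^{-\gamma}$ when $D$ is slightly enlarged. By
Proposition~\ref{prop:scaling}, this enlargement changes expectations only by a factor
close to one.

\section{Recovering weak solutions by a cutting scheme}

\subsection{Properties of the cut flow}
We use the following classical facts; see~\cite{Vazquez}. Write
$\Theta_Nw:=N^\beta w(\cdot/N)$, so that $M(\Theta_Nw)=N^\gamma M(w)$.
\begin{itemize}[leftmargin=1cm]
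\item[(S1)] $S_t$ is a strongly continuous, order preserving semigroup of $L^1$
contractions. It conserves mass, does not increase the supremum, maps $\X$ to $\X$,
commutes with translations, and satisfies $\Theta_NS_{Nt}=S_t\Theta_N$.
\item[(S2)] $\|S_tg\|_{L^\infty}\leq Ct^{-\alpha}M(g)^{2\alpha/d}$.
\item[(S3)] If $g\in\X$, $w(t)=S_tg$, $s<t$, and $\zeta\in C_c^\infty(\R^d)$ or
$\zeta\equiv1$, then
\begin{align}
\label{eq:energy}
\int\frac{w(t)^{m+1}}{m+1}\zeta^2+\frac12\int_s^t\!\int\zeta^2|\nabla w^m|^2
\leq\int\frac{w(s)^{m+1}}{m+1}\zeta^2+2\int_s^t\!\int w^{2m}|\nabla\zeta|^2.
\end{align}
\item[(S4)] If $g_k\in\X$ are supported in a fixed ball and converge weakly to a finite
measure $g$, then $S_tg_k\to S_tg$ in $L^1$ for each $t>0$. Here $S_tg$ is the unique
non-negative solution with initial trace $g$.
\end{itemize}
Property (S4) is Pierre's uniqueness theorem~\cite{Pierre} combined with compactness.
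Indeed, (S2), interior H\"older estimates and finite propagation make $(S_tg_k)_k$
precompact, and the bound $\int_0^t\int(S_sg_k)^m\leq Ct^{2\alpha/d}$ identifies the
initial trace of every limit.

By (S1), the cut flow inherits the following from the finite schemes $\Phi^P$.
\begin{itemize}[leftmargin=1cm]
\item[(F1)] $\Phi_{s,t}$ is an $L^1$ contraction, it is non-decreasing in the datum and
in $O$, and $\Phi_{\sigma,t}\Phi_{s,\sigma}=\Phi_{s,t}$.
\item[(F2)] $\Phi_{s,t}g\leq\chi_{O_t}S_{t-s}g$. If $f\leq g$ and $S_{\sigma-s}f$ vanishes
outside $O_\sigma$ for all $\sigma\in[s,t]$, then $\Phi_{s,t}g\geq S_{t-s}f$.
\end{itemize}
For $g\in\X$ let $w^n$ be the evolution which is cut at the times $0,2^{-n},2\cdot2^{-n},\dots$
The function $\Phi^P_{0,t}g$ depends continuously in $L^1$ on the ordered tuple of cutting
times in $[0,t]$. Hence every $P$ can be approximated by dyadic times, and
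$w^n(t)\searrow\Phi_{0,t}g$ for every $t$. Cuts only decrease $\int w^{m+1}\zeta^2$, so
$w^n$ satisfies \eqref{eq:energy}. By weak lower semicontinuity, so does
$t\mapsto\Phi_{0,t}g$.

\subsection{Proof of Lemma~\ref{lem:hole} {\normalfont (Filling a hole)}}
Inequality \eqref{eq:energy} is preserved when $w$ is replaced by
$((t{-}s)/r^2)^{1/(m-1)}w(x+r\,\cdot,s+(t{-}s)\,\cdot)$. We may thus assume $x=0$, $r=1$
and $(s,t)=(0,1)$. Let $f:=w^m$ and $p:=\frac{m+1}{m}\in(1,2)$. Let $\Ball^k$ be the ball
of radius $\frac12+2^{-k-1}$, and $y_k:=\int_0^1\int_{\Ball^k}f^2$. With a standard
cut-off, \eqref{eq:energy} gives
\begin{align*}
\sup_{[0,1]}\|f\|_{L^p(\Ball^{k+1})}^p+\int_0^1\|\nabla f\|_{L^2(\Ball^{k+1})}^2\leq C4^ky_k.
\end{align*}
On these balls we have the Gagliardo--Nirenberg inequality
$\|f\|_2\leq C\|\nabla f\|_2^\vartheta\|f\|_p^{1-\vartheta}+C\|f\|_p$ with
$\vartheta=\vartheta(d,m)\in(0,1)$. Therefore
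\begin{align*}
y_{k+1}\leq C(4^ky_k)^{\vartheta+2(1-\vartheta)/p}+C(4^ky_k)^{2/p}.
\end{align*}
Both exponents exceed one, so $y_k\to0$ if $y_0$ is smaller than some $c(d,m)$. Then $w$
vanishes almost everywhere on $\Ball_{1/2}\times(0,1)$, and \eqref{eq:energy} shows that
$w(1)$ vanishes on $\Ball_{1/2}$. This proves \eqref{eq:hole}. If $w(s)\leq H$, the left
hand side of \eqref{eq:hole} is at most $CH^{2m}r^d(t-s)$. This contradicts
\eqref{eq:hole} for $r=\ell$ once $C_0$ is large, which proves \eqref{eq:speed}. \qed

\subsection{Proof of Proposition~\ref{prop:pathwise} {\normalfont (Pathwise representation)}}
Assume first that $u_0$ is bounded.

\textit{Step 1 (Continuity and bounds):} Let $E$ be the set of points of $B_s+D$ whose
distance to the complement exceeds $\ell+\sup_{\sigma\in[s,t]}|B_\sigma-B_s|$, with $\ell$
as in \eqref{eq:speed} for $H=\|u_0\|_{L^\infty}$. By (F2),
\begin{align*}
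S_{t-s}(v(s)\chi_E)\leq v(t)\leq S_{t-s}v(s).
\end{align*}
Hence $\|v(t)-S_{t-s}v(s)\|_{L^1}\to0$ locally uniformly as $t-s\to0$, and
$v\in C([0,\infty);L^1)$. The upper inequality and (S2) give the monotonicity of $M_t$
and the first bound in \eqref{eq:sup}. As $M_t\leq|D|\,\|v(t)\|_{L^\infty}$, the locally
bounded function $J(t):=t^{1/(m-1)}M_t$ satisfies $J(t)\leq CJ(t/2)^{2\alpha/d}$. Since
$2\alpha/d<1$, taking suprema gives $J\leq C$. This yields the second bound in
\eqref{eq:sup}.

\textit{Step 2 (The equation):} The dyadic approximations $v^n$ are adapted. For
$\zeta\in C_c^\infty(D)$, the process $\int v^n(x,t)\zeta(x-B_t)\dd x$ does not jump at the
cuts. Applying It\^o's formula between cuts and letting $n\to\infty$, we obtain
\eqref{eq:weak} for such $\zeta$.

By \eqref{eq:energy} with $\zeta\equiv1$, the norm of $\nabla v^m$ in
$L^2(\R^d\times(0,\infty))$ has a deterministic bound. Since $v(t)$ vanishes outside
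$B_t+D$, we get $u^m\in L^2(0,\infty;H^1_0(D))$. On the layer
$L_\eps:=D\setminus D_{-\eps}$, the inequalities of H\"older and Poincar\'e give
\begin{align}
\label{eq:layer}
\frac1\eps\int_{L_\eps}u\leq C\Big(\frac1\eps\int_{L_\eps}u^{2m}\Big)^{\frac1{2m}}
\leq C\Big(\eps\int_D|\nabla u^m|^2\Big)^{\frac1{2m}}.
\end{align}
Now let $\zeta\in H^1_0(D)$ with $\Delta\zeta\in L^\infty(D)$. Then $\zeta\in W^{2,p}(D)$
for all $p<\infty$, so $\zeta$ is Lipschitz and $|\zeta|\leq C_\zeta|\sd|$. Take
$\eta_\eps=\eta(-\sd/\eps)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,\frac12]$ and
$\eta=1$ on $[1,\infty)$. By mollification, \eqref{eq:weak} holds for $\zeta\eta_\eps$. The
gradients $\nabla(\zeta\eta_\eps)$ are bounded and converge pointwise to $\nabla\zeta$, and
$|\Delta(\zeta\eta_\eps)-\eta_\eps\Delta\zeta|\leq C_\zeta\eps^{-1}\chi_{L_\eps}$. By
\eqref{eq:layer} and the boundedness of $u$ we may let $\eps\to0$. Density then extends
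\eqref{eq:weak} to $\Delta\zeta\in L^{m+1}(D)$.

\textit{Step 3 (Unbounded data):} Approximate $u_0$ by $u_0\wedge k$. The cut flows
converge in $L^1$ uniformly in time by (F1), and the weak solutions converge by
\eqref{eq:stability}. All assertions pass to the limit. \qed

\section{The size of a surviving solution}

\subsection{Proof of Lemma~\ref{lem:twopoint} {\normalfont (Joint survival of two points)}}
For a bounded open set $U$, let $\mathsf T^U_t$ be the semigroup of Brownian motion killed
on leaving $U$, and let $\lambda(U)$ be the lowest Dirichlet eigenvalue of
$-\frac12\Delta$. For a finite non-empty set $A\subset\R^d$ and $b\in\R$ define
\begin{align*}
U_\eps(A,b):=\{y\colon y+\eps x\in D_{\eps b}\text{ for all }x\in A\},\qquad
\Gamma(A):=\int\max_{x\in A}x\cdot\n\;\mu(\mathrm{d}\n).
\end{align*}
We start with a perturbation result, whose second part is needed in
Section~\ref{sec:asymptotics}.

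\begin{lemma}
\label{lem:spectral}
The measure $\mu$ has full support in $\mathbb S^{d-1}$, and $\int\n\dd\mu=0$. As
$\eps\searrow0$,
\begin{align}
\label{eq:hadamard}
\lambda(U_\eps(A,b))=\lambda+\eps\big(\Gamma(A)-b|\mu|\big)+o(\eps),
\end{align}
uniformly when $|b|$, $\#A$ and $\max_{x\in A}|x|$ are bounded. For fixed $A$, $b$ and
$h>0$,
\begin{align}
\label{eq:semigroup}
e^{\lambda h/\eps}\,\mathsf T^{U_\eps(A,b)}_{h/\eps}
\to e^{-h(\Gamma(A)-b|\mu|)}\,\phi\otimes\phi
\end{align}
in the operator norm from $L^2(D_1)$ to $L^\infty(D_1)$.
\end{lemma}

\begin{proof}
The outer normal maps $\partial D$ continuously onto $\mathbb S^{d-1}$, and
$|\nabla\phi|>0$ on $\partial D$ by Hopf's lemma. So $\mu$ has full support. For a smooth
vector field $V$, Hadamard's formula~\cite[Theorem~2.5.1]{Henrot} states that
\begin{align*}
\lambda\big((\mathrm{id}+\eps V)(D)\big)
=\lambda-\frac\eps2\int_{\partial D}|\nabla\phi|^2\,V\cdot\n\dd\mathcal H^{d-1}+o(\eps).
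\end{align*}
Constant fields give $\int\n\dd\mu=0$. Write $U_\eps:=U_\eps(A,b)$. Within distance
$O(\eps)$ of $\partial D$, the sets $(\mathrm{id}+\eps V)(D)$ and $U_\eps$ are described by
\begin{align*}
\sd<\eps V\cdot\nabla\sd+O(\eps^2)\quad\text{and}\quad
\sd<\eps\Big(b-\max_{x\in A}x\cdot\nabla\sd\Big)+O(\eps^2),
\end{align*}
respectively. Elsewhere both agree with $D$. Choose smooth fields with
$V_-\cdot\n<b-\max_{x\in A}x\cdot\n<V_+\cdot\n$ on $\partial D$ and with
$(V_+-V_-)\cdot\n$ as small as we like. For small $\eps$ the set $U_\eps$ lies between
$(\mathrm{id}+\eps V_-)(D)$ and $(\mathrm{id}+\eps V_+)(D)$, and \eqref{eq:hadamard}
follows. The same fields work for all nearby $(A,b)$, so compactness gives uniformity.

For \eqref{eq:semigroup}, note that $D_{-\delta}\subset U_\eps\subset D_\delta$ with
$\delta=O(\eps)$. Consider the event that Brownian motion leaves $D_{-\delta}$ but not
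$D_\delta$ during $[0,1]$. Its probability tends to zero uniformly in the starting point.
Indeed, if it leaves $D_{-\delta}$ before time $1-\sqrt\delta$, then by the uniform
exterior ball condition it leaves $D_\delta$ within a further time $\sqrt\delta$ with
probability $1-o(1)$. A first exit during $[1-\sqrt\delta,1]$ has probability $o(1)$
because the density at time $1-\sqrt\delta$ is bounded. The kernels at time one are
bounded and monotone in the domain. Hence $\mathsf T^{U_\eps}_1\to\mathsf T^D_1$ in the
operator norm from $L^2(D_1)$ to $L^\infty(D_1)$, and so also on $L^2(D_1)$. Thus the top
spectral projection converges to $\phi\otimes\phi$ and the spectral gap stays open. It
follows that $e^{\lambda(U_\eps)t}\,\mathsf T^{U_\eps}_t\to\phi\otimes\phi$ on $L^2(D_1)$
for $t=h/\eps-1$. Composing with $\mathsf T^{U_\eps}_1$ and using \eqref{eq:hadamard}
proves \eqref{eq:semigroup}.
\end{proof}

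We turn to \eqref{eq:twopoint}. Let $z:=y-x$ and $U:=D_r\cap(D_r-z)$. The probability in
question is at most $\|\mathsf T^U_{t-s}1\|_{L^\infty}$, and it vanishes unless
$|z|\leq\diam D+2r$. For $r$ larger than any fixed $r_0>0$ the claim is therefore trivial
if $C$ is large. For $r\leq r_0$ it is trivial if $t-s\leq1$. Otherwise we have
$\|\mathsf T^U_{t-s}1\|_{L^\infty}\leq C|U|^{1/2}e^{-\lambda(U)(t-s-1)}$. So it suffices to
show, for some $r_0>0$, that
\begin{align}
\label{eq:gap}
\lambda(U)\geq\lambda-Cr+c|z|\qquad\text{for }r\leq r_0.
\end{align}
Since $\mu$ has full support, $\Gamma(\{0,z\})=\int(z\cdot\n)_+\dd\mu\geq2c|z|$. Thus
\eqref{eq:hadamard} with $\eps=r+|z|$ gives \eqref{eq:gap} when $r+|z|\leq\eps_0$ for some
$\eps_0>0$. It remains to see that $\lambda(U)-\lambda$ is bounded below by a positive
constant for $|z|\geq\eps_0/2$ and small $r$. If not, normalized eigenfunctions converge
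along some sequence $r\to0$, $z\to\bar z\neq0$, weakly in $H^1$ and strongly in $L^2$, to
a function $f\geq0$. Then $\frac12\|\nabla f\|_{L^2}^2\leq\lambda$, and both $f$ and
$f(\cdot-\bar z)$ lie in $H^1_0(D)$. So both equal $\phi$, which is impossible. \qed

\subsection{Proof of Proposition~\ref{prop:moments} {\normalfont (Moment bounds)}}
\textit{Step 1 (The mean):} Taking $\zeta=\phi$ in \eqref{eq:weak} gives
\begin{align}
\label{eq:Zprime}
Z'(t)=-\lambda_1e^{\lambda t}\,\E\int u(t)^m\phi\dd x\leq0.
\end{align}
Let $\zeta_0\in H^1_0(D)$ solve $-\Delta\zeta_0=1$. Then $0\leq\zeta_0\leq C\phi$ by Hopf's
lemma. Since $M_t$ is non-increasing, \eqref{eq:weak} with $\zeta=\zeta_0$ yields
\begin{align*}
\frac12\E M_{t+1}\leq\frac12\int_t^{t+1}\E M_s\dd s\leq\E\int u(t)\zeta_0\dd x
\leq Ce^{-\lambda t}Z(t).
\end{align*}
This gives \eqref{eq:mean} by the Markov property, the case $t-s\leq1$ being trivial.
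Together with \eqref{eq:sup} it also gives $\hE_t[A_t]\leq Cz_0$ for $t\geq1$.

\textit{Step 2 (A gain in the second moment):} With $\vartheta:=1-\alpha/\beta\in(0,1)$,
we claim that
\begin{align}
\label{eq:gain}
\E[A_{2t}^2\,|\,\F_t]\leq Ce^{-\lambda t}A_t(1+A_t)^\vartheta,\qquad t\geq1.
\end{align}
We condition on $\F_t$ and regard $u(t)\neq0$ as deterministic. By \eqref{eq:sup}, from
time $3t/2$ on we have $v\leq H:=Ct^{-\beta}A_t^{2\alpha/d}$. Put
\begin{align*}
\sigma:=\min\{t/2,H^{-1/\beta}\},\qquad s:=2t-\sigma,\qquad\ell:=(H^{m-1}\sigma)^{\frac12},
\end{align*}
so that $\ell\sigma\leq1$. Let $k$ be the probability density proportional to
$\exp(-\sqrt{1+|x|^2/\ell^2})$. Then $|\Delta k|\leq C\ell^{-2}k$, and hence
$\partial_r(k*S_rv(s))\leq C\ell^{-2}H^{m-1}\,k*S_rv(s)$. Gronwall's lemma and (F2) give
$k*v(2t)\leq Cg$, where $g:=k*v(s)$.

By \eqref{eq:confine}, the set $K:=K^{(C_0+1)\ell}_{s,2t}$ contains the
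$\ell$-neighborhood of $\Sigma_{2t}$. Thus
\begin{align*}
M_{2t}\leq C\int_Kk*v(2t)\dd x\leq C\int_Kg\dd x.
\end{align*}
We have $g\leq H$ and $M(g)=M_s$. Lemma~\ref{lem:twopoint} and $\ell\sigma\leq1$ therefore
imply
\begin{align*}
\E[M_{2t}^2\,|\,\F_s]\leq Ce^{-\lambda\sigma}\iint g(x)g(y)e^{-c|x-y|\sigma}\dd x\dd y
\leq Ce^{-\lambda\sigma}M_sH\sigma^{-d}.
\end{align*}
Since $2\alpha/d\leq2\alpha\gamma/(d\beta)=\vartheta$, we also have
\begin{align*}
H\sigma^{-d}\leq C\big(Ht^{-d}+H^{\gamma/\beta}\big)\leq Ct^{-\gamma}(1+A_t)^\vartheta.
\end{align*}
Applying \eqref{eq:mean} on $[t,s]$ proves \eqref{eq:gain}.

\textit{Step 3 (Iteration):} Let $p\geq2$. From $A_{2t}\leq2^\gamma A_t$, \eqref{eq:gain}
and $\vartheta<1$ we get
\begin{align*}
\E[A_{2t}^p\,|\,\F_t]\leq C_pe^{-\lambda t}A_t^{p-1}(1+A_t)^\vartheta
\leq e^{-\lambda t}\big(A_t^p+C_p'A_t\big).
\end{align*}
Hence $\hE_{2t}[A_{2t}^p]\leq2^{-\gamma}\hE_t[A_t^p]+C_pz_0$. For $t\in[1,2]$ both bounds
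in \eqref{eq:moments} follow from \eqref{eq:sup} and Step~1. Iterating proves the first
bound for $p\geq2$, and $A^p\leq A+A^2$ covers $1\leq p\leq2$. For $t\geq2$, \eqref{eq:sup}
and \eqref{eq:mean} give
\begin{align*}
\E\int v(t)^p\dd x\leq Ct^{-\beta(p-1)}\E\big[A_{t/2}^{2\alpha(p-1)/d}M_t\big]
\leq Ct^{-\beta(p-1)}e^{-\lambda t}\,\hE_{t/2}\big[A_{t/2}^{1+2\alpha(p-1)/d}\big].
\end{align*}
This proves the second bound.

\textit{Step 4 (Positivity of $Z_\infty$):} For bounded data \eqref{eq:Zprime} gives
$-Z'\leq\lambda_1\|u_0\|_{L^\infty}^{m-1}Z$, so $Z(t)>0$ for all $t$. By monotonicity in
the datum this holds for every $u_0\neq0$. From \eqref{eq:sup} we get $-Z'(t)\leq CZ(t)/t$,
and hence $Z(t/2)\leq CZ(t)$. Now apply \eqref{eq:moments} with $p=m$ to the solution
restarted at time $t/2$. As $\beta(m-1)=3$, this gives
\begin{align*}
-Z'(t)\leq Ct^{-3}Z(t/2)\leq Ct^{-3}Z(t),\qquad t\geq2.
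\end{align*}
Therefore $Z_\infty\geq cZ(2)>0$. \qed

\subsection{Proof of Proposition~\ref{prop:support} {\normalfont (Size of the support)}}
\textit{Step 1 (Tracing the support backwards):} Let $0<s<t$ and $r>0$. We claim that
every $x\in\Sigma_t^{(r/2)}$ satisfies
\begin{equation}
\label{eq:dichotomy}
\begin{aligned}
&x\in\Sigma_s^{(r)}\cap K^r_{s,t}\qquad\text{or}\\
&\int_s^t\chi_{\{x\in K^r_{\sigma,t}\}}\int_{\Ball_r(x)}v(\sigma)^{2m}\dd\sigma
\geq c\,r^{d+\frac{4m}{m-1}}t^{-\frac{m+1}{m-1}}.
\end{aligned}
\end{equation}
If $x\notin K^r_{s,t}$, let $s'$ be the last time in $[s,t]$ with $x\notin B_{s'}+D_r$.
Then $s'<t$, because $\Sigma_t\subset B_t+\overline D$. If
$x\in K^r_{s,t}\setminus\Sigma_s^{(r)}$, let $s':=s$. In both cases $v(s')$ vanishes on
$\Ball_r(x)$, and $x\in K^r_{\sigma,t}$ for all $\sigma>s'$. So Lemma~\ref{lem:hole} on
$[s',t]$ proves the claim.

We introduce
\begin{align*}
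Y^r_{s,t}:=\int_s^t\!\int_{K^{2r}_{\sigma,t}}v(\sigma)^{2m}\dd x\dd\sigma,\qquad
q:=\frac{5m+1}{m-1},
\end{align*}
and note that $1-\beta(2m-1)=\beta-q$. For $r\leq2/t$, Lemma~\ref{lem:twopoint} gives
\begin{align}
\label{eq:Ybound}
\E\big[Y^r_{s,t}\,\big|\,\F_{s'}\big]
\leq C\int_s^te^{-\lambda(t-\sigma)}\,\E\Big[\int v(\sigma)^{2m}\dd x\,\Big|\,\F_{s'}\Big]\dd\sigma,
\qquad s'\leq s.
\end{align}

\textit{Step 2 (Proof of \eqref{eq:support}):} Let $L\geq2$, $t\geq L$, $s=t/L$ and
$r=2/t\leq1/s$. Integrating \eqref{eq:dichotomy} over $x$ yields
\begin{align*}
\big|\Sigma_t^{(1/t)}\big|\leq\big|\Sigma_s^{(1/s)}\cap K^r_{s,t}\big|+Ct^qY^r_{s,t}.
\end{align*}
By \eqref{eq:Ybound} and \eqref{eq:moments},
$\E Y^r_{s,t}\leq C_Lt^{\beta-q}e^{-\lambda t}$. With Lemma~\ref{lem:twopoint} we conclude
that $J(t):=e^{\lambda t}\E|\Sigma_t^{(1/t)}|$ satisfies
\begin{align*}
J(t)\leq C_1J(t/L)+C_Lt^\beta,
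\end{align*}
where $C_1$ does not depend on $L$. Fix $L$ with $L^\beta\geq2C_1$. Since $J\leq C$ on
$[1,L]$, iteration gives $J(t)\leq Ct^\beta$. On $\{\Text>t\}$ the set $\Sigma_t^{(1/t)}$
contains a ball of radius $1/t$. Hence $\hE_t[1]\leq Ct^{d-\gamma}J(t)\leq C$.

\textit{Step 3 (Proof of \eqref{eq:tight}):} By \eqref{eq:support}, the event
$\{A_t<1/R\}$ contributes at most $C/R$. For $L\geq1$, by \eqref{eq:mean} and
\eqref{eq:moments}, the event $\{A_{t/4}>L\}$ contributes at most
$CL^{-1}\hE_{t/4}[A_{t/4}^2]\leq C/L$.

On $\{A_{t/4}\leq L\}$ we have $v\leq C_Lt^{-\beta}$ from time $t/2$ on. By
\eqref{eq:confine}, $\Sigma_t\subset\Sigma_{t/2}^{(\ell)}\cap K^\ell_{t/2,t}$ with
$\ell=C_L/t$. If $R$ is large in terms of $L$, then $W_t\notin\X_R$ forces
$\diam\Sigma_t>R/t$. In that case, for every $x\in\Sigma_t$ there is $k\in\mathbf Z^d$ with
$|k|\geq R/2-\sqrt d$ such that $x$ and $x+k/t$ both lie in
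$\smash{K^{\ell+\sqrt d/t}_{t/2,t}}$. Using $M_t\leq C_Lt^{-\beta}|\Sigma_t|$ and
Lemma~\ref{lem:twopoint}, we obtain
\begin{align*}
\hE_t\big[A_t\chi_{\{A_{t/4}\leq L,\,W_t\notin\X_R\}}\big]
\leq C_Lt^{-\beta}e^{\lambda t/2}\,\E\big|\Sigma_{t/2}^{(\ell)}\big|
\sum_{|k|\geq R/2-\sqrt d}e^{-c|k|}.
\end{align*}
A covering argument gives $|\Sigma_{t/2}^{(\ell)}|\leq C_L|\Sigma_{t/2}^{(2/t)}|$. By
\eqref{eq:support} the right hand side is thus at most $C_Le^{-cR}$. Letting $R\to\infty$
and then $L\to\infty$ proves \eqref{eq:tight}. \qed

\section{Asymptotics of the extinction time}
\label{sec:asymptotics}

\subsection{The Poisson model}
We first collect the properties of $\mathcal P_\tau$, defined in \eqref{eq:defP}.

\begin{lemma}
\label{lem:poisson}
The operator $\mathcal P_\tau$ does not depend on $\rho$, maps $\Lip$ to $\Lip$, and
satisfies $\mathcal P_\tau M=M$. Using the half-spaces $\{x\cdot\n<r+a\}$ instead, with
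$\rho$ large, multiplies $\mathcal P_\tau$ by $e^{a|\mu|\tau}$. For $F\in\Lip$, the
functional $\mathcal P_\tau F$ is weak-$*$ continuous on each $\X_R\subset L^\infty$.
\end{lemma}

\begin{proof}
An atom with $r\leq-\rho$ would annihilate the solution. Since $F(0)=0$, the value in
\eqref{eq:defP} is unchanged if we work on $\{r>-\tilde\rho(\n)\}$, for any bounded
measurable $\tilde\rho\geq\rho$, and use the prefactor $\exp(\tau\int\tilde\rho\dd\mu)$.
This proves the independence of $\rho$ and the statement about $a$. It also proves
translation invariance, because a translation by $y$ replaces $r$ by $r+y\cdot\n$, and
$\int\n\dd\mu=0$.

Each point $x\in\Ball_\rho$ is cut at rate $\int(\rho+x\cdot\n)\dd\mu=|\mu|\rho$. Between
cuts the flow conserves mass and is an $L^1$ contraction. So $e^{|\mu|\rho s}M(w(s))$ is a
martingale, and $e^{|\mu|\rho s}\|w(s)-\tilde w(s)\|_{L^1}$ is a supermartingale for two
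solutions driven by the same atoms. Hence $\mathcal P_\tau M=M$ and
$\mathcal P_\tau\Lip\subset\Lip$.

Finally, let $w_k\to w$ weakly-$*$ in $\X_R$. Almost surely there is no cut during some
initial time interval. By (S4) and (S1), $w_k(\tau)\to w(\tau)$ in $L^1$. Dominated
convergence finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:scaling} {\normalfont (Scaling limit)}}
Choose $\rho_0$ such that $\supp S_sw\subset\Ball_{\rho_0}$ for all $w\in\X_R$ and
$s\leq\tau$. We compare two models. The Brownian model is $w^N$, with the weighted
expectation
\begin{align*}
\mathcal E^N[\xi]:=e^{\lambda N\tau}\,\E[\xi\,\psi(y-B_{N\tau})].
\end{align*}
The Poisson model uses the half-spaces $\{x\cdot\n<r+a\}$ and $\rho:=\rho_0+a+2$. We
denote its solution by $w^\infty$ and set
\begin{align*}
\mathcal E^\infty[\xi]:=\langle\phi,\psi\rangle\,\phi(y)\,e^{|\mu|\rho\tau}\,\E\xi.
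\end{align*}
By Lemma~\ref{lem:poisson}, we have to show that
$\mathcal E^N[F(w^N(\tau))]\to\mathcal E^\infty[F(w^\infty(\tau))]$, uniformly in $y$ and $w$.

\textit{Step 1 (Discretization):} Let $h=\tau/n$ be so small that
$\ell:=C_0(R^{m-1}h)^{1/2}\leq1$, and let $I_j:=[(j-1)h,jh]$. For $|b-a|\leq1$ define, in
the Brownian and the Poisson model respectively,
\begin{align*}
K_j^b&:=\{x\colon y+x/N-B_{Ns}\in D_{b/N}\text{ for all }s\in I_j\},\\
K_j^b&:=\{x\colon x\cdot\n<r+b\text{ for all atoms }(s,\n,r)\text{ with }s\in I_j\}.
\end{align*}
In both models the $\ell$-neighborhood of $K_j^b$ lies in $K_j^{b+\ell}$. Starting from
$\underline w_0=\overline w_0=w$, put
\begin{align*}
\underline w_j:=S_h\big(\chi_{K_j^{a-\ell}}\,\underline w_{j-1}\big),\qquad
\overline w_j:=\chi_{K_j^{a+\ell}}\,S_h\overline w_{j-1}.
\end{align*}
By \eqref{eq:speed}, the free evolution of $\chi_{K_j^{a-\ell}}\underline w_{j-1}$ is not
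affected by any cut during $I_j$. Also by \eqref{eq:speed}, the solution at time $jh$ is
supported in $K_j^{a+\ell}$. Induction on $j$ gives
$\underline w_n\leq w^N(\tau)\leq\overline w_n$, including for $N=\infty$. Hence
\begin{align}
\label{eq:sandwich}
|F(w^N(\tau))-F(\underline w_n)|\leq M(\overline w_n)-M(\underline w_n).
\end{align}
In the Poisson model the sets $K_j^b$ are independent, and for finite non-empty
$A\subset\overline\Ball_{\rho_0}$
\begin{align}
\label{eq:void}
e^{|\mu|\rho h}\,\Prob(A\subset K_j^b)=e^{-h(\Gamma(A)-b|\mu|)}.
\end{align}
Since $\Gamma(\{x\})=0$ and $S_h$ conserves mass, it follows that
\begin{align*}
\mathcal E^\infty\big[M(\overline w_n)-M(\underline w_n)\big]
=\langle\phi,\psi\rangle\,\phi(y)\big(e^{(a+\ell)|\mu|\tau}-e^{(a-\ell)|\mu|\tau}\big)M(w).
\end{align*}
This tends to zero uniformly as $n\to\infty$. By \eqref{eq:sandwich} it therefore suffices
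to prove, for fixed $n$, that the $\mathcal E^N$-expectations of $F(\underline w_n)$,
$M(\underline w_n)$ and $M(\overline w_n)$ converge uniformly to their
$\mathcal E^\infty$-expectations.

\textit{Step 2 (Convergence for fixed $n$):} Let $\mathcal C$ be the weak-$*$ compact set
of functions $0\leq g\leq R$ supported in $\overline\Ball_{\rho_0}$. For $F\in\Lip$ consider
\begin{align*}
\Psi(g_1,\dots,g_n):=F\big(S_h(g_nS_h(\cdots g_2S_hg_1))\big),\qquad g_j\in\mathcal C.
\end{align*}
By (S4), $\Psi$ is weak-$*$ continuous, and it vanishes if some $g_j$ does. Each of the
three quantities from Step~1 has this form, with
\begin{align*}
g_1=f\chi_{K_1^b},\qquad g_j=\chi_{K_j^b\cap\Ball_{\rho_0}}\quad(j\geq2),
\end{align*}
and $(f,b)=(w,a-\ell)$ or $(f,b)=(S_hw,a+\ell)$.

If all $g_j\neq0$ in the Brownian model, then $y-B_s\in D_{(|b|+\rho_0)/N}$ for all
$s\leq N\tau$. By Lemma~\ref{lem:twopoint}, the $\mathcal E^N$-measure of this event is
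bounded uniformly in $N$ and $y$. We may therefore replace $\Psi$ by uniform
approximations which vanish whenever some $g_j$ does. By the Stone--Weierstrass theorem on
the locally compact space $(\mathcal C\setminus\{0\})^n$, it is enough to treat monomials
\begin{align*}
\prod_{j=1}^n\prod_{i=1}^{k_j}\int g_jf_{ij}\dd x,\qquad k_j\geq1,\quad f_{ij}\in L^1.
\end{align*}
Their expectations are integrals, over the point configurations
$A_j=\{x_{ij}\colon i\leq k_j\}\subset\overline\Ball_{\rho_0}$, of
\begin{align*}
\mathcal E^N\big[\chi_{\{A_j\subset K_j^b\text{ for all }j\}}\big]
=e^{\lambda N\tau}\Big(\mathsf T^{U_{1/N}(A_1,b)}_{Nh}\cdots\mathsf T^{U_{1/N}(A_n,b)}_{Nh}\psi\Big)(y).
\end{align*}
This quantity is bounded. By \eqref{eq:semigroup} it converges, uniformly in $y$, to
\begin{align*}
\langle\phi,\psi\rangle\,\phi(y)\prod_{j=1}^ne^{-h(\Gamma(A_j)-b|\mu|)},
\end{align*}
which by \eqref{eq:void} is its value in the Poisson model. Since $0\leq f\leq R$,
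dominated convergence gives the claim uniformly in $y$ and $w$. \qed

\subsection{Proof of Proposition~\ref{prop:memory} {\normalfont (Loss of memory)}}
For $\Lambda>1$ define
\begin{align*}
\mathcal R_\Lambda F:=\Lambda^{-\gamma}\,\mathcal P_{\Lambda-1}(F\circ\Theta_\Lambda).
\end{align*}
By Lemma~\ref{lem:poisson}, $\mathcal R_\Lambda$ maps $\Lip$ to $\Lip$, and
$\mathcal R_\Lambda M=M$.

\textit{Step 1 (From time $t$ to time $\Lambda t$):} We claim that for fixed $\Lambda$,
$F\in\Lip$ and $\psi$, as $t\to\infty$,
\begin{align}
\label{eq:transfer}
\hE_{\Lambda t}\big[\xi F(W_{\Lambda t})\psi(X_{\Lambda t})\big]
=\langle\phi,\psi\rangle\,\hE_t\big[\xi\,\mathcal R_\Lambda F(W_t)\,\phi(X_t)\big]+o(1),
\end{align}
uniformly over $\F_t$-measurable $\xi$ with values in $[0,1]$.

By \eqref{eq:mean}, the contribution of $G_{t,R}^c$ to either side is at most
$C_\psi\hE_t[A_t\chi_{G_{t,R}^c}]$, which is small for large $R$ by \eqref{eq:tight}. On
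$G_{t,R}$ we condition on $\F_t$. By (S1) and (F1), $W_{\Lambda t}$ is a translate of
$\Theta_\Lambda w^N(\Lambda-1)$. Here $w^N$ is as in Proposition~\ref{prop:scaling}, with
$N=t$, $a=0$, $y=X_t$, $w=W_t$, and the Brownian motion $B_{t+\cdot}-B_t$. On survival,
$X_{\Lambda t}$ differs from $X_t-(B_{\Lambda t}-B_t)$ by at most $C_{R,\Lambda}/t$. Thus
Proposition~\ref{prop:scaling} and the bound $\hE_t[1]\leq C$ give \eqref{eq:transfer}.

Now define the finite measures
\begin{align*}
\Q_t[\xi]:=Z_\infty^{-1}\,\hE_t[\xi A_t\phi(X_t)].
\end{align*}
On $G_{t,R}$ we have $|\int u(t)\phi-M_t\phi(X_t)|\leq CRM_t/t$. So \eqref{eq:tight} shows
that $\Q_t[1]=Z(t)/Z_\infty+o(1)\to1$. Taking $F=M$ and $\psi=\phi$ in \eqref{eq:transfer}
gives
\begin{align}
\label{eq:consistent}
\Q_{\Lambda t}[\xi]=\Q_t[\xi]+o(1)
\end{align}
for $\xi$ as above.

\textit{Step 2 (Reaching the Barenblatt profile):} Let $\mathcal B:=S_1\delta_0$ be the
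Barenblatt profile of unit mass. Fix $\eps\in(0,\frac14)$ and put
\begin{align*}
d_*(w):=\inf_{y\in\R^d}\|w-\mathcal B(\cdot-y)\|_{L^1},\qquad F_*:=(\eps-d_*)_+\in\Lip.
\end{align*}
We claim that for every $R\geq1$ and all sufficiently large $\Lambda$ there is $\eta>0$
with
\begin{align}
\label{eq:access}
\mathcal R_\Lambda F_*(w)\geq\eta M(w)\qquad\text{for all }w\in\X_R\text{ with }M(w)\geq1/R.
\end{align}
This set of $w$ is weak-$*$ compact. By Lemma~\ref{lem:poisson} it thus suffices to show
that $\mathcal R_\Lambda F_*(w)>0$ for each such $w$.

By the pigeonhole principle, for each $\sigma\leq1$ some cube of side length $\sigma$
carries $w$-mass at least $c_R\sigma^d$. Shrinking such a cube, we find for large $\Lambda$
a cube $Q$ of side length at most $C_R\Lambda^{-\gamma/d}$ with $\int_Qw=\Lambda^{-\gamma}$.
Then $\Theta_\Lambda(w\chi_Q)$ has unit mass, and its support has diameter at most
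$C_R\Lambda^{1-\gamma/d}$, which tends to zero. By (S1) and (S4),
\begin{align*}
d_*\big(\Theta_\Lambda S_{\Lambda-1}(w\chi_Q)\big)
=d_*\big(S_{1-1/\Lambda}\Theta_\Lambda(w\chi_Q)\big)<\eps/2
\end{align*}
for all large $\Lambda$, uniformly in $w$. Fix such a $\Lambda$, and take $\rho$ so large
that $\overline Q\subset\Ball_\rho$. Since $\mu$ has full support, the following has
positive probability: there are exactly $2d$ atoms with $r<\rho$, their times are as close
to $0$ as we like, and their half-spaces are as close as we like to those defining $Q$.
As $w(\Lambda-1)$ depends continuously in $L^1$ on the atoms, \eqref{eq:access} follows.

Choose $R$ with $\sup_{t\geq4}\Q_t[\chi_{G_{t,R}^c}]\leq\eps$, and then $\Lambda$ and $\eta$
as in \eqref{eq:access}. Let $V_t:=\{d_*(W_t)<\eps\}$. We have
$F_*(W_t)\leq A_t\chi_{V_t}$. So \eqref{eq:transfer} and \eqref{eq:access} yield, for
$\F_t$-measurable $\xi\in[0,1]$,
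\begin{align}
\label{eq:lower}
\Q_{\Lambda t}[\xi\chi_{V_{\Lambda t}}]\geq\eta\big(\Q_t[\xi]-\eps\big)-o(1).
\end{align}

\textit{Step 3 (Decomposition):} Fix an integer $k\geq1/(\eta\eps)$, and put
$t_j:=\Lambda^{j-k-1}t$ for $0\leq j\leq k$. For large $t$ we construct
$\F_{t_j}$-measurable weights
\begin{align*}
\xi_j=c_j(1-\xi_1-\dots-\xi_{j-1})\chi_{V_{t_j}},\qquad1\leq j\leq k,
\end{align*}
with constants $c_j\in[0,1]$ such that $\Q_{t_j}[\xi_j]=(1-3\eps)/k$. This can be done
inductively. Indeed, \eqref{eq:consistent} gives
$\Q_{t_{j-1}}[1-\xi_1-\dots-\xi_{j-1}]\geq3\eps-o(1)$. By \eqref{eq:lower}, the choice
$c_j=1$ would give $\Q_{t_j}[\xi_j]\geq2\eta\eps-o(1)\geq1/k$.

The remainder $\xi_0:=1-\xi_1-\dots-\xi_k$ is non-negative and $\F_{t_k}$-measurable, and
$\Q_{t_k}[\xi_0]=3\eps+o(1)$. Let $F\in\Lip$. Since $|F|\leq M$, \eqref{eq:transfer} gives
\begin{align*}
\big|\hE_t[\xi_0F(W_t)\psi(X_t)]\big|\leq3\eps Z_\infty\langle\phi,\psi\rangle+o(1).
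\end{align*}
For $1\leq j\leq k$ let $F_j:=\mathcal R_{\Lambda^{k+1-j}}F\in\Lip$. Then
$|F_j(\mathcal B)|\leq1$, and on $V_{t_j}$ we have
$|F_j(W_{t_j})-F_j(\mathcal B)A_{t_j}|\leq2\eps\leq4\eps A_{t_j}$. So \eqref{eq:transfer},
applied from time $t_j$ to time $t$, gives
\begin{align*}
\Big|\hE_t[\xi_jF(W_t)\psi(X_t)]-\frac{1-3\eps}{k}Z_\infty\langle\phi,\psi\rangle F_j(\mathcal B)\Big|
\leq\frac{4\eps}{k}Z_\infty\langle\phi,\psi\rangle+o(1).
\end{align*}
Summing over $j$, we arrive at
\begin{align*}
\limsup_{t\to\infty}\bigg|\hE_t[F(W_t)\psi(X_t)]
-\frac{Z_\infty\langle\phi,\psi\rangle}{k}\sum_{j=1}^k\mathcal R_{\Lambda^j}F(\mathcal B)\bigg|
\leq10\,\eps\,Z_\infty\langle\phi,\psi\rangle.
\end{align*}
Since $\eps$ is arbitrary, the limit exists. The parameters $R,\Lambda,k$ do not depend on
$\psi$, and for any two initial data they can be chosen to work for both. Hence the limit
has the asserted form. \qed

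\subsection{Proof of Theorem~\ref{thm:main} {\normalfont (Asymptotics of the survival probability)}}
The statement about $Z$ is part of Proposition~\ref{prop:moments}, and assertion~i) is part
of Proposition~\ref{prop:support}. Let $F_\eps:=\min\{M/\eps,1\}$, which is a multiple of
an element of $\Lip$. Extending $\pi$ by homogeneity, define
\begin{align*}
c_*:=\langle\phi,1\rangle\sup_{\eps>0}\pi(F_\eps).
\end{align*}
Since $F_\eps\leq1$, Proposition~\ref{prop:memory} gives
$\liminf_{t\to\infty}\hE_t[1]\geq c_*Z_\infty$. In particular $c_*<\infty$ by
\eqref{eq:support}.

We now prove the matching upper bound. Fix $a\in(0,1)$, $\delta\in(0,\frac12)$ and
$R\geq1$. For large $t$ put
\begin{align*}
r:=a/t,\qquad s:=\delta t,\qquad N:=s/2,\qquad\Lambda:=t/N=2/\delta.
\end{align*}
On $\{\Text>t\}$ the set $\Sigma_t^{(r/2)}$ contains a ball of radius $r/2$. Applying
\eqref{eq:dichotomy} to the points of this ball, we see that one of the events
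\begin{align*}
E_1:=\big\{|\Sigma_s^{(r)}\cap K^r_{s,t}|\geq cr^d\big\},\qquad
E_2:=\big\{Y^r_{s,t}\geq c_at^{-d-q}\big\}
\end{align*}
occurs. By Markov's inequality, Lemma~\ref{lem:twopoint} and \eqref{eq:support} at time $s$,
\begin{align}
\label{eq:E1}
t^{-\gamma}e^{\lambda t}\,\Prob(E_1)\leq Ca^{-d}\delta^\beta.
\end{align}
Next, use \eqref{eq:Ybound} and apply \eqref{eq:moments} to the solution restarted at time
$N$. This gives $\E[Y^r_{s,t}\,|\,\F_N]\leq C_\delta t^{\beta-q}e^{-\lambda(t-N)}M_N$, and
therefore
\begin{align}
\label{eq:E2bad}
t^{-\gamma}e^{\lambda t}\,\Prob(E_2\setminus G_{N,R})
\leq C_{a,\delta}\,\hE_N\big[A_N\chi_{G_{N,R}^c}\big].
\end{align}

On $E_2\cap G_{N,R}$ we have $v\leq RN^{-\beta}$ from time $N$ on. By the definition of
$Y^r_{s,t}$, there is then a time $\sigma\in[s,t]$ with
\begin{align*}
\int_{K^{2r}_{\sigma,t}}v(\sigma)\dd x\geq c't^{-\gamma},\qquad c'=c'(a,\delta,R)>0.
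\end{align*}
Let $v^+\geq v$ be the cut flow started from $v(N)$ at time $N$ for the enlarged sets
$B_\cdot+D_{3r}$. Because $\beta(m-1)=3$, we can choose $\kappa=\kappa(a,\delta,R)\in(0,1]$,
independent of $t$, with $C_0((\kappa RN^{-\beta})^{m-1}t)^{1/2}\leq r$. By
\eqref{eq:speed}, the free evolution of $\kappa v(\sigma)\chi_{K^{2r}_{\sigma,t}}$ stays in
$K^{3r}_{\sigma,t}$ until time $t$. By (F2) it lies below $v^+$. With $\eps:=\kappa c'$ we
conclude that
\begin{align*}
F_\eps(\Theta_tv^+(t))=1\qquad\text{on }E_2\cap G_{N,R}.
\end{align*}
We now condition on $\F_N$ and apply Proposition~\ref{prop:scaling} with $\tau=\Lambda-1$
and with the fixed parameter $3rN=3a\delta/2$ in place of $a$. Since $3rN\tau\leq3a$, we
obtain, using \eqref{eq:transfer} in the second line,
\begin{align*}
t^{-\gamma}e^{\lambda t}\,\Prob(E_2\cap G_{N,R})
&\leq e^{3a|\mu|}\langle\phi,1\rangle\,\hE_N\big[\mathcal R_\Lambda F_\eps(W_N)\,\phi(X_N)\big]+o(1)\\
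&=e^{3a|\mu|}\,\hE_t[F_\eps(W_t)]+o(1)\\
&\leq e^{3a|\mu|}c_*Z_\infty+o(1).
\end{align*}
Together with \eqref{eq:E1} and \eqref{eq:E2bad} this shows that
\begin{align*}
\limsup_{t\to\infty}\hE_t[1]\leq e^{3a|\mu|}c_*Z_\infty+Ca^{-d}\delta^\beta
+C_{a,\delta}\sup_{N\geq4}\hE_N\big[A_N\chi_{G_{N,R}^c}\big].
\end{align*}
We let $R\to\infty$, using \eqref{eq:tight}, then $\delta\to0$, and finally $a\to0$. This
proves \eqref{eq:main}. The constant $c_*$ is positive, since by the Cauchy--Schwarz
inequality and \eqref{eq:moments}
\begin{align*}
\hE_t[1]\geq\frac{\hE_t[A_t]^2}{\hE_t[A_t^2]}\geq cZ_\infty^2>0.
\end{align*}

It remains to prove ii). By \eqref{eq:main} and the definition of $c_*$,
\begin{align*}
\lim_{\eps\to0}\lim_{t\to\infty}\hE_t[1-F_\eps(W_t)]=0.
\end{align*}
With \eqref{eq:moments}, this shows that the conditional laws of $A_t$ are tight in
$(0,\infty)$ as $t\to\infty$. For Lipschitz $f$ with compact support in $(0,\infty)$,
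Proposition~\ref{prop:memory} gives
\begin{align*}
\E\big[f(A_t)\psi(X_t)\,\big|\,\Text>t\big]\to
\frac{\langle\phi,1\rangle\,\pi(f\circ M)}{c_*}\cdot\frac{\langle\phi,\psi\rangle}{\langle\phi,1\rangle}.
\end{align*}
This is the asserted joint convergence. Finally, $t\diam\supp u(t)\leq2R$ on $G_{t,R}$, and
\begin{align*}
\hE_t[\chi_{G_{t,R}^c}]\leq\hE_t[\chi_{\{A_t<\eps\}}]+\eps^{-1}\hE_t\big[A_t\chi_{G_{t,R}^c}\big].
\end{align*}
By \eqref{eq:tight}, the right hand side is small for large $t$ if we choose first $\eps$
small and then $R$ large. \qed

\subsection{Proof of Corollary~\ref{cor:general} {\normalfont (Arbitrary bounded open sets)}}
Let $u'$ be the solution with datum $u_0$ on a ball containing $D$. By
Theorem~\ref{thm:main}~i), it suffices to show that $u(t)\leq u'(t)$ almost surely for each
$t$. By \eqref{eq:stability} we may assume that $u_0$ is bounded.

Exhaust $D$ by an increasing sequence of open sets $D^k$ with smooth boundary. Let $u_k$ be
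the solution on $D^k$ with datum $u_0\chi_{D^k}$. By Proposition~\ref{prop:pathwise} and
(F1), $u_k$ increases to a bounded process $\bar u\leq u'$. Let $\zeta$ be a test function
as in Definition~\ref{def:weak}, and let $\zeta_k$ be its projection onto $H^1_0(D^k)$ with
respect to the Dirichlet inner product. Then $\Delta\zeta_k=\Delta\zeta$ in $D^k$, and
$\zeta_k\to\zeta$ in $H^1_0(D)$. Passing to the limit in \eqref{eq:weak} for
$(u_k,\zeta_k)$ shows that $\bar u$ satisfies \eqref{eq:weak} almost surely for each $t$.
By \cite[Theorem~4.2.5]{LR}, $\bar u$ has a modification with continuous paths in $H^{-1}$.
By uniqueness this modification is $u$. \qed

\end{document}
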